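\documentclass[11pt,a4paper,leqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Prop}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Cor}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Theorem]{Definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\A}{\mathcal A}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\J}{\mathcal J}
\newcommand{\bA}{\mathbb A}
\newcommand{\bB}{\mathbb B}
\newcommand{\bD}{\mathbb D}
\newcommand{\bE}{\mathbb E}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Vect}{\mathbf{Vect}}
\newcommand{\atwo}{\mathbf 2}
\newcommand{\Lp}{\mathbf{LP}}
\newcommand{\Lpm}{\mathbf{LP}_{\mathcal M}}
\newcommand{\Lpb}{\mathbf{LP}_{\mathcal B}}
\newcommand{\Bk}{\mathcal B_\kappa}
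\newcommand{\Bo}{\mathcal B_\omega}
\newcommand{\Ps}{\mathit{Ps}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\colim}{colim}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Cone}{Cone}

\begin{document}

\title[Transfinitely free shapes]{Transfinitely free shapes and the accessibility of pseudonatural transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Accessible category, $2$-category, pseudofunctor, strictification.}

\begin{abstract}
Bourke proved that the $2$-category $\Ps(\A,\C)$ of $2$-functors and pseudonatural transformations is accessible when $\A$ is cellular and $\C$ lies in a class $\Lpm$. We weaken both hypotheses and obtain a sharp index of accessibility. The exact condition on the target is that sufficiently filtered colimits be bicolimits. For targets in $\Lpm$, it is enough that the underlying category of the shape be cancellative, with well-ordered sets of factorisations. Among categories in which idempotents split this condition is also necessary, already for $\C=\Cat$. When idempotents do not split, we show that $\Cat$ no longer decides the question.
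\end{abstract}
\maketitle

\section{Introduction}

The theory of accessible categories \cite{MP,AR} supplies adjoint functor theorems and closure properties for most categories of structured sets. For structured categories the natural morphisms preserve structure only up to isomorphism, and it is much less clear when the resulting $2$-categories are accessible. Bourke \cite{B} showed that many of them are, and he derived his examples from a single theorem. It concerns the class $\Lp$ of accessible $2$-categories with flexible limits and well-behaved filtered colimits, and the subclass $\Lpm$ cut out by a condition on retract equivalences, Property $\mathcal M$. The theorem \cite[Theorem 5.8]{B} says that $\Ps(\A,\C)\in\Lpm$ whenever $\C\in\Lpm$ and $\A$ is \emph{cellular}, meaning that its underlying category is free on a graph. It adds that restriction along a cellular $2$-functor is an isofibration.

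The subject has since grown in several directions. Bourke and Lack introduced accessible $\infty$-cosmoi \cite{BL1} and $2$-cosmoi \cite{BL2}, whose definition requires sufficiently filtered colimits to be homotopy colimits, and proved closure properties for them. Gambino and Tendas \cite{GT} obtained many further accessible $2$-categories as models of isoregular theories. On the negative side, $\Ps(\A,\Cat)$ is inaccessible when $\A$ is the free split idempotent; see \cite[Example 6.2]{BKPS} and \cite[Example 7.5]{B}. We know of no earlier attempt to find the exact range of Bourke's theorem.

That is our aim here. Call a category \emph{transfinitely free} if it is cancellative and the factorisations of each morphism are well-ordered. The free categories are those for which these well-orders are all finite. We prove the following.
\begin{itemize}
\item \emph{The shape.} Bourke's theorem holds whenever the underlying category of $\A$ is transfinitely free (Theorem~\ref{thm:main}). Conversely, if $\bA$ is a category in which idempotents split and $\Ps(\bA,\Cat)$ is accessible, then $\bA$ is transfinitely free (Theorem~\ref{thm:shape}). For instance $\Ps(\omega+1,\Cat)$ is accessible, and $\Ps((\omega+1)^{\op},\Cat)$ is not.
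\item \emph{The target.} Property $\mathcal M$ can be replaced by the strictly weaker condition that filtered colimits be bicolimits, and accessibility then needs no limits at all (Theorem~\ref{thm:main}). If $\C$ is accessible with flexible limits, then $\Ps(\atwo,\C)$ is accessible if and only if $\kappa$-filtered colimits are bicolimits for some $\kappa$ (Theorem~\ref{thm:target}).
\item \emph{The index.} In Theorem~\ref{thm:main}, if $\C$ is $\lambda$-accessible, $\lambda$ is uncountable and $\A$ has fewer than $\lambda$ cells, then $\Ps(\A,\C)$ is $\lambda$-accessible. This bound is sharp (Example~\ref{ex:rank}).
\end{itemize}

The first item suggests that $\Cat$ might be a universal test, so that any shape which works for $\Cat$ works for every target in $\Lpm$. We disprove this with a finitely presented category (Theorem~\ref{thm:counter}). For arbitrary shapes and targets in $\Lpm$ we give an exact criterion in terms of strictification (Corollary~\ref{cor:criterion}). We do not have a combinatorial form of that criterion for categories with unsplit idempotents, or for general $2$-categories.

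Several ideas are borrowed. The bicolimit condition is that of \cite{BL1,BL2}. The approximation argument behind the index goes back to Ulmer, and was developed for ordinary functor categories by Positselski \cite{P}. One step in the converse adapts an argument of Laudal \cite{La}. For monoids, conditions close to transfinite freeness occur in the description of the monoid rings that are one-sided free ideal rings \cite{Wo,Ko,CP}, though we use no result from that theory.

Section~\ref{sect:background} fixes terminology. Section~\ref{sect:hom} proves that $2$-categories of pseudofunctors are accessible, which reduces our problem to one of strictification. Section~\ref{sect:main} contains the main theorem, Section~\ref{sect:converse} the two converses, and Section~\ref{sect:examples} some examples. In Section~\ref{sect:skeleta} we construct skeleta inside an accessible $2$-category and use them to study shapes with idempotents.

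\section{Background and terminology}\label{sect:background}

\subsection{Basic terminology}
Shapes $\A$ are small $2$-categories, and targets $\C$ are locally small ones. We write $\C_0$ for the underlying category and $|\A|$ for the number of cells of $\A$. Categories are regarded as locally discrete $2$-categories, and $\atwo$ is the generic arrow.
\begin{itemize}
\item $\Hom(\A,\C)$ consists of pseudofunctors, pseudonatural transformations and modifications, and $\Ps(\A,\C)$ is its full sub-$2$-category of $2$-functors. A (co)limit in either is \emph{pointwise} if each evaluation $2$-functor preserves it.
\item We orient the $2$-cells of a pseudonatural transformation $\theta\colon G\to F$ as $\theta_f\colon Ff.\theta_a\Rightarrow\theta_b.Gf$.
\item Limits, colimits, presentability and accessibility are understood in the $\Cat$-enriched sense. If $\C$ is $\lambda$-accessible then so is $\C_0$, and in particular idempotents split. Moreover $\C$ is $(2^\mu)^+$-accessible for all $\mu\geq\lambda$, by the same proof as for categories \cite[2.11, 2.13]{AR}.
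\item \emph{Flexible limits} are those built from products, inserters, equifiers and splittings of idempotents. They include weighted pseudolimits, and they are bilimits \cite{BKPS}.
\item $\C\in\Lp$ if $\C$ is accessible, has flexible limits and filtered colimits, and the finite flexible limits commute with the filtered colimits. The morphisms of $\Lp$ are the $2$-functors preserving flexible limits and filtered colimits.
\item $\C\in\Lpm$ if in addition the retract equivalences form an accessible full subcategory of $\C_0^{\atwo}$, closed under filtered colimits. This is \emph{Property $\mathcal M$}.
\end{itemize}

\subsection{Cellularity}
Let $J_0,J_1,J_2,J_3$ be the $2$-functors which respectively adjoin an object, adjoin a $1$-cell, adjoin a $2$-cell and identify two parallel $2$-cells. A $2$-functor is \emph{cellular} if it is a transfinite composite of pushouts of coproducts of these. The cellular $2$-categories are those whose underlying category is free, and they are closed under retracts \cite{L}.

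For any $\A$ there is a cellular $Q\A$, whose $1$-cells are the paths of $1$-cells of $\A$, with a $2$-functor $p\colon Q\A\to\A$ that is bijective on objects and locally fully faithful. It has a pseudofunctorial section $q$, and composition with $q$ is an isomorphism $\Ps(Q\A,\C)\cong\Hom(\A,\C)$.

We use four results of \cite{B}, numbered as in the arXiv version. Through $Q\A$, the first and third apply to $\Hom(\A,\C)$ for every $\A$.
\begin{itemize}
\item[(B1)] A morphism of $\Ps(\A,\C)$ is an equivalence, a retract equivalence or an isomorphism if and only if all its components are (Lemma 3.1).
\item[(B2)] $\Ps(-,\C)$ sends colimits of small $2$-categories to limits (Lemma 4.12).
\item[(B3)] If $\A$ is cellular and $\C\in\Lpm$, then $\Ps(\A,\C)\in\Lpm$, with pointwise flexible limits and filtered colimits (Theorem 5.8).
\item[(B4)] A locally finitely presentable $2$-category lies in $\Lpm$ if its retract equivalences are the maps with the right lifting property against a set of maps between finitely presentable objects. In particular $\Cat\in\Lpm$ (Example 4.8).
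\end{itemize}

\subsection{Strictification}
A pseudofunctor $F\colon\A\to\C$ is \emph{strictifiable} if it is isomorphic, and not merely equivalent, to a $2$-functor in $\Hom(\A,\C)$.

Define a category $\bE_F$ with the objects of $\A$. A morphism $a\to b$ is a triple $(f,g,\gamma)$, where $f\colon a\to b$ in $\A$, $g\colon Fa\to Fb$ in $\C$ and $\gamma\colon Ff\cong g$. Composition is given by
\[
(f',g',\gamma')(f,g,\gamma)=\bigl(f'f,\ g'g,\ F(f'f)\cong Ff'.Ff\cong g'g\bigr).
\]
A section of the projection $\bE_F\to\A_0$ amounts to a $2$-functor $F'$ and an isomorphism $F\cong F'$ with identity components; the action of $F'$ on $2$-cells is obtained by conjugating with the $\gamma$. Any isomorphism with a $2$-functor can be put in this form by conjugating that $2$-functor. Hence
\begin{center}
\emph{$F$ is strictifiable if and only if $\bE_F\to\A_0$ has a section.}
\end{center}
In particular, every pseudofunctor on a cellular $2$-category is strictifiable.

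\subsection{Filtered bicolimits}
\begin{Def}
Let $\kappa$ be a regular cardinal. We say that $\C$ has \emph{Property $\Bk$} if it has $\kappa$-filtered colimits and these are bicolimits. We write $\Lpb$ for the class of members of $\Lp$ with Property $\Bo$.
\end{Def}

Given that the colimits exist, the condition says that every pseudo-cocone on a $\kappa$-filtered diagram in $\C_0$ is isomorphic to a strict cocone. By (B1), it implies that a pointwise equivalence of $\kappa$-filtered diagrams induces an equivalence between their colimits.

\section{Filtered bicolimits and the accessibility of pseudofunctors}\label{sect:hom}

In this section the shape $\A$ is arbitrary. We show that $\Hom(\A,\C)$ inherits the good properties of $\C$, and then compare it with $\Ps(\A,\C)$.

\subsection{Pointwise limits and colimits}

\begin{Lemma}\label{lem:pointwise}
Let $W\colon\J\to\Cat$ be a weight. If $\C$ has $W$-limits and they are bilimits, then $\Hom(\A,\C)$ has pointwise $W$-limits and they are bilimits. The same holds for colimits.
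\end{Lemma}

\begin{proof}
A $2$-functor $D\colon\J\to\Hom(\A,\C)$ gives $2$-functors $D_a\colon\J\to\C$ and pseudonatural transformations $D_f\colon D_a\to D_b$, pseudofunctorially in $\A$. Put
\[
\Cone(X,a)=\Ps(\J,\Cat)(W,\C(X,D_a-)).
\]
A pseudo-cone on $D$ with vertex $G$ consists of objects $x_a\in\Cone(Ga,a)$ and isomorphisms $x_f\colon D_f.x_a\cong x_b.Gf$ satisfying the axioms for a pseudonatural transformation. It is strict exactly when every $x_a$ is strict.

Let $p_a$ be the limit cone on $D_a$, with vertex $La$. Composition with $p_a$ is an equivalence $\C(X,La)\to\Cone(X,a)$, and it is an isomorphism onto the strict cones. By essential surjectivity we may choose $Lf\colon La\to Lb$ and $p_f\colon D_f.p_a\cong p_b.Lf$. By full faithfulness there is then just one way to define $L$ on $2$-cells, and to define its constraints, so that $p$ satisfies the pseudonaturality axioms. The pseudofunctor axioms for $L$ follow from faithfulness. Thus $p$ is a strict cone on $D$ with vertex $L$.

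Given a strict cone $x$ with vertex $G$, there are unique $\theta_a$ with $p_a\theta_a=x_a$, and then unique $\theta_f$ with $x_f=p_b\theta_f\cdot p_f\theta_a$. They form a pseudonatural transformation, again by faithfulness. Morphisms of cones factor uniquely in the same way, so $L$ is the limit. It is a bilimit, because in any pseudo-cone we may replace each $x_a$ by an isomorphic strict cone and conjugate the $x_f$.

The case of colimits follows from $\Hom(\A,\C)^{\op}\cong\Hom(\A^{\op},\C^{\op})$.
\end{proof}

\begin{Prop}\label{prop:necessary}
Let $\C$ have $\kappa$-filtered colimits. Then $\Ps(\atwo,\C)_0$ has pointwise $\kappa$-filtered colimits if and only if $\C$ has Property $\Bk$. In particular $\Lpm\subseteq\Lpb$.
\end{Prop}

\begin{proof}
Since $\Ps(\atwo,\C)\simeq\Hom(\atwo,\C)$, one direction is Lemma~\ref{lem:pointwise}. For the other, let $x_i\colon Di\to Y$ be a pseudo-cocone on a $\kappa$-filtered diagram with colimit $p_i\colon Di\to L$. The $x_i$ form a diagram in $\Ps(\atwo,\C)_0$ whose codomain part is constant at $Y$. A pointwise colimit is an arrow $x\colon L\to Y$ together with compatible isomorphisms $xp_i\cong x_i$, and these strictify the pseudo-cocone. The last claim now follows from (B3).
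\end{proof}

The inclusion $\Lpm\subseteq\Lpb$ should be compared with \cite[Section 5]{BL2}, where the bicolimit condition is related to colimits of equivalences.

\subsection{The index of accessibility}

\begin{Theorem}\label{thm:hom}
Let $\kappa<\lambda$ be regular cardinals with $\nu^{<\kappa}<\lambda$ for all $\nu<\lambda$. Let $\C$ be $\lambda$-accessible with Property $\Bk$, and let $|\A|<\lambda$. Then $\Hom(\A,\C)$ is $\lambda$-accessible with Property $\Bk$, and its $\kappa$-filtered colimits are pointwise. Its $\lambda$-presentable objects are the pseudofunctors with $\lambda$-presentable values.
\end{Theorem}

For $\kappa=\omega$ the condition on $\lambda$ says only that it is uncountable. For any $\kappa$, the cardinals $(2^\mu)^+$ with $\mu\geq\kappa$ satisfy it.

\begin{proof}
The statements about colimits are contained in Lemma~\ref{lem:pointwise}.

\emph{Presentability.} Let $G$ have $\lambda$-presentable values, and let $p_i\colon F_i\to F$ be a $\lambda$-filtered colimit. Then $\C(Ga,Fb)=\colim_i\C(Ga,F_ib)$ for all $a,b$. Given $\theta\colon G\to F$, choose one $i$ and factorisations $\theta_a=p_{i,a}\theta'_a$. Consider the invertible $2$-cells
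\[
\theta_f\cdot(p_{i,f}\theta'_a)^{-1}\colon\ p_{i,b}.F_if.\theta'_a\Rightarrow p_{i,b}.\theta'_b.Gf .
\]
There are fewer than $\lambda$ of them. So for some connecting map $t\colon F_i\to F_j$ they are all represented by invertible $2$-cells $\beta_f\colon t_b.F_if.\theta'_a\Rightarrow t_b.\theta'_b.Gf$. Composition with $p_j$ sends the data $(t_a\theta'_a,\ \beta_f\cdot t_f\theta'_a)$ to $\theta$.

The pseudonaturality axioms for these data are fewer than $\lambda$ equations between $2$-cells. As the $p_{j,f}$ are invertible, each equation holds after whiskering with a component of $p_j$. Hence they all hold at a later stage, and $\theta$ factors through that stage. By the same count, a modification between two transformations from a given stage comes from a later stage, and two transformations or modifications identified in the colimit are identified at a later stage. So $G$ is $\lambda$-presentable.

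\emph{Approximation.} Since $\lambda$ is uncountable, $|Q\A|<\lambda$. Replacing $\A$ by $Q\A$, it is enough to approximate a $2$-functor $F\colon\A\to\C$. Write $Fa=\colim_{i\in I}D_ai$, with each $D_ai$ $\lambda$-presentable and $I$ a $\lambda$-directed poset. We may take $I$ independent of $a$ by passing to a product of posets.

For a directed subset $S\subseteq I$, let $\C_S$ be the $2$-category with the objects of $\A$ and hom-categories
\[
\C_S(a,b)=\lim_{i\in S}\ \colim_{j\in S}\ \C(D_ai,D_bj),
\]
composed as for ind-objects. We have $\C_I(a,b)\cong\C(Fa,Fb)$, so $F$ is a $2$-functor $\A\to\C_I$. For each $1$-cell or $2$-cell $c$ from $a$ to $b$ and each $i\in I$, choose a representative $c_i$ in some $\C(D_ai,D_bj)$, where $j=j(c,i)$.

That the $c_i$ define a $2$-functor is expressed by equations in the colimits over $j$. They concern compatibility along $i\leq i'$, sources and targets, identities and composites. Each equation is indexed by at most two cells of $\A$ and at most two elements of $I$, and it holds at some stage of $I$, which we choose. These choices and the $j(c,-)$ give fewer than $\lambda$ finitary operations on $I$. Add operations choosing an upper bound for each family of fewer than $\kappa$ elements.

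Let $\Sigma$ be the poset of subsets of $I$ of size less than $\lambda$ that are closed under all these operations. By the hypothesis on $\lambda$, closing in $\kappa$ steps shows that every subset of size less than $\lambda$ lies in a member of $\Sigma$. So $\Sigma$ is $\lambda$-directed with union $I$.

Each $S\in\Sigma$ is $\kappa$-directed, and the same representatives define a $2$-functor $\A\to\C_S$. Taking colimits gives a $2$-functor $F_S\colon\A\to\C$ with $F_Sa=\colim_{i\in S}D_ai$. These values are $\lambda$-presentable, being $\lambda$-small colimits of $\lambda$-presentable objects. The comparison maps $F_S\to F_{S'}\to F$ are $2$-natural, since the same $c_i$ are used throughout. They exhibit $F$ pointwise as $\colim_{S\in\Sigma}F_S$, and by (B1) this is a colimit in $\Hom(\A,\C)$.

Up to isomorphism there is only a set of pseudofunctors with $\lambda$-presentable values, so $\Hom(\A,\C)$ is $\lambda$-accessible. Finally, any $\lambda$-presentable object is a retract of such a pseudofunctor, and so has $\lambda$-presentable values.
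\end{proof}

\subsection{Reduction to strictification}
For $\C=\Cat$ the next result is \cite[Example 7.5]{B}.

\begin{Prop}\label{prop:retract}
Let $\C$ have flexible limits. For each pseudofunctor $F\colon\A\to\C$ there are a $2$-functor $RF$ and a retract equivalence $RF\to F$. Consequently idempotents split in $\Ps(\A,\C)$ if and only if every pseudofunctor $\A\to\C$ is strictifiable.
\end{Prop}

\begin{proof}
Define $RFa$ by
\[
\C(X,RFa)\cong\Hom(\A,\Cat)\bigl(\A(a,-),\C(X,F-)\bigr).
\]
This is a weighted pseudolimit of a $2$-functor on $Q\A$, so it exists, and it is $2$-functorial in $a$. Evaluation at $1_a$ gives a pseudonatural transformation $RF\to F$. Its components are equivalences by the bicategorical Yoneda lemma. They are isofibrations, since a pseudonatural transformation out of $\A(a,-)$ can be conjugated by an isomorphism at the object $1_a$ alone. So they are retract equivalences, and (B1) applies.

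Idempotents split in $\Hom(\A,\C)$ by Lemma~\ref{lem:pointwise}, and every object is a retract of a $2$-functor. Hence they split in $\Ps(\A,\C)$ exactly when its inclusion is essentially surjective.
\end{proof}

\begin{Cor}\label{cor:criterion}
Let $\C\in\Lpb$. For any $\A$ the following are equivalent.
\begin{enumerate}
\item Every pseudofunctor $\A\to\C$ is strictifiable.
\item $\Ps(\A,\C)\in\Lpb$, with pointwise flexible limits and filtered colimits.
\item $\Ps(\A,\C)$ is accessible.
\item Idempotents split in $\Ps(\A,\C)$.
\end{enumerate}
If they hold and $\C\in\Lpm$, then $\Ps(\A,\C)\in\Lpm$.
\end{Cor}

\begin{proof}
Under (1) we have $\Ps(\A,\C)\simeq\Hom(\A,\C)$. By Lemma~\ref{lem:pointwise} and Theorem~\ref{thm:hom}, this is accessible with Property $\Bo$ and with pointwise flexible limits and filtered colimits. The required commutation is inherited from $\C$, as the evaluations jointly reflect isomorphisms. So (1) implies (2), and the last claim follows from (B3). Clearly (2) implies (3) and (3) implies (4), while (4) implies (1) by Proposition~\ref{prop:retract}.
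\end{proof}

\section{Transfinite cellularity and the accessibility of pseudonatural transformations}\label{sect:main}

A cellular shape is built by freely adjoining arrows. We now allow filtered cocones to be adjoined as well. We show that this produces all transfinitely free categories, and that it creates no obstruction to strictification.

\subsection{Transfinitely free categories}
A \emph{factorisation} of a morphism $f$ is a pair $(u,v)$ with $f=vu$. Write $(u,v)\leq(u',v')$ if there is a $w$ with $u'=wu$ and $v=v'w$. This is a preorder, with least element $(1,f)$ and greatest element $(f,1)$.

\begin{Def}
A small category is \emph{transfinitely free} if every morphism is monic and epic, and $\leq$ is a well-ordering of the factorisations of each morphism.
\end{Def}

\begin{Lemma}\label{lem:length}
Suppose that every morphism is epic and has well-ordered factorisations, and let $\ell(f)+1$ be the order type of the factorisations of $f$. Then $\ell(f)=0$ just when $f$ is an identity, and $\ell(vu)=\ell(u)+\ell(v)$.
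\end{Lemma}

\begin{proof}
We have $\ell(f)=0$ just when $(1,f)=(f,1)$. Since morphisms are epic, a factorisation is determined by its first entry. So $(x,y)\mapsto(x,vy)$ identifies the factorisations of $u$ with those of $vu$ below $(u,v)$. Likewise $(x,y)\mapsto(xu,y)$ identifies the factorisations of $v$ with those of $vu$ above $(u,v)$.
\end{proof}

We call $\ell(f)$ the \emph{length} of $f$. For a small filtered category $K$, let $K^{\triangleright}$ be $K$ with a new terminal object, and let $c_K\colon K+1\to K^{\triangleright}$ be the inclusion. A pushout of $c_K$ freely adjoins a cocone from a given $K$-diagram to a given object. Note that $c_1=J_1$. Call a $2$-functor \emph{transfinitely cellular} if it is a transfinite composite of pushouts of coproducts of the $J_i$ and the $c_K$.

\begin{Prop}\label{prop:cells}
A transfinitely free category $\bA$ is obtained from its set of objects by a transfinite composite of pushouts of coproducts of maps $c_K$. It is free on a graph if and only if all lengths are finite.
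\end{Prop}

\begin{proof}
The morphisms of length less than $\omega^\alpha$ form a subcategory $\bA^{(\alpha)}$. These subcategories form a continuous chain, starting with the discrete category on the objects and ending with $\bA$. We analyse the step from $\alpha$ to $\alpha+1$.

For an object $b$, let $K_b\subseteq\bA/b$ be the full subcategory on the morphisms of length exactly $\omega^\alpha$. It is a poset, since morphisms are monic and there are no non-identity isomorphisms. Two elements with a common lower bound $g$ come from factorisations of $g$, so they are comparable. Hence ``having a common upper bound'' is a transitive relation, and each connected component $K$ of $K_b$ is directed.

If $g$ and $gw$ both have length $\omega^\alpha$, then $\ell(w)+\omega^\alpha=\omega^\alpha$, and so $\ell(w)<\omega^\alpha$. Thus the domain functor sends $K$ into $\bA^{(\alpha)}$, and the elements of $K$ form a cocone in $\bA^{(\alpha+1)}$ with vertex $b$. We claim that $\bA^{(\alpha+1)}$ is obtained by freely adjoining all these cocones.

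Let $f$ have length $\omega^\alpha n+\rho$, with $n$ finite and $\rho<\omega^\alpha$. The factorisations of $f$ in positions $\omega^\alpha,\omega^\alpha2,\dots,\omega^\alpha n$ give an expression
\[
f=r\,g_n\cdots g_1,\qquad \ell(g_i)=\omega^\alpha,\quad \ell(r)=\rho .
\]
It is unique, by Lemma~\ref{lem:length} and cancellation. Suppose given a functor $s$ on $\bA^{(\alpha)}$ and a cocone on each $K$. The cocones consist of morphisms $s(g)$, for $g$ of length $\omega^\alpha$, satisfying $s(gw)=s(g)s(w)$ for $w\in\bA^{(\alpha)}$. An extension of $s$ must be given by $s(f)=s(r)s(g_n)\cdots s(g_1)$.

This formula respects composition. Indeed, the normal form of $(r'g'_m\cdots g'_1)(rg_n\cdots g_1)$ is found by merging $g'_1r$ into one factor of length $\omega^\alpha$ when $m>0$, and by merging $r'r$ when $m=0$. This proves the claim.

For $\alpha=0$ each $K$ is a single point, so $\bA^{(1)}$ is free. Conversely, in a free category each morphism has finitely many factorisations.
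\end{proof}

For any $2$-category, the inclusion $\A_0\to\A$ is cellular, as it only adjoins $2$-cells and equations between them. So if $\A_0$ is transfinitely free, then $\varnothing\to\A$ is transfinitely cellular.

\subsection{The main theorem}

\begin{Prop}\label{prop:strictify}
If $\C$ has Property $\Bo$ and $\A_0$ is transfinitely free, then every pseudofunctor $F\colon\A\to\C$ is strictifiable.
\end{Prop}

\begin{proof}
By Proposition~\ref{prop:cells}, it suffices to show that $\bE_F\to\A_0$ has the right lifting property with respect to each $c_K$. Take a diagram $K\to\bE_F$, sending $i$ to $a_i$ and $u\colon i\to j$ to $(f_u,g_u,\gamma_u)$. Take also a cocone $k_i\colon a_i\to b$ on its image in $\A_0$.

The $g_u$ form a strict diagram in $\C$. The maps $Fk_i$ form a pseudo-cocone on it, by means of the isomorphisms
\[
Fk_j.g_u\cong Fk_j.Ff_u\cong F(k_jf_u)=Fk_i .
\]
Property $\Bo$ gives a strict cocone $h_i$ and an isomorphism of pseudo-cocones $\delta_i\colon Fk_i\cong h_i$. The compatibility of the $\delta_i$ says precisely that the triples $(k_i,h_i,\delta_i)$ form a cocone in $\bE_F$.
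\end{proof}

\begin{Theorem}\label{thm:main}
Let $\C$ be an accessible $2$-category with Property $\Bo$, and let $\A$ be a small $2$-category whose underlying category is transfinitely free.
\begin{enumerate}
\item $\Ps(\A,\C)$ is accessible with Property $\Bo$, and its filtered colimits are pointwise.
\item If $\C$ is $\lambda$-accessible, $\lambda$ is uncountable and $|\A|<\lambda$, then $\Ps(\A,\C)$ is $\lambda$-accessible. Its $\lambda$-presentable objects are those with $\lambda$-presentable values.
\item If $\C$ lies in $\Lpb$ or in $\Lpm$, then so does $\Ps(\A,\C)$, and its flexible limits are pointwise.
\item If $H\colon\A\to\A'$ is transfinitely cellular, then $\Ps(H,\C)$ is an isofibration. It is a morphism of $\Lp$ when $\C\in\Lpb$ and $\A'_0$ is also transfinitely free.
\end{enumerate}
\end{Theorem}

\begin{proof}
By Proposition~\ref{prop:strictify}, $\Ps(\A,\C)\simeq\Hom(\A,\C)$. So (1) and (2) follow from Theorem~\ref{thm:hom}, and (3) from Corollary~\ref{cor:criterion}.

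Isofibrations of $2$-categories are defined by a right lifting property. So by (B2) it is enough to prove the first claim of (4) for the $J_i$ and the $c_K$. For $J_0$ it is trivial. For $J_2$ one conjugates the $2$-cell by the given isomorphism of its boundary. For $J_3$ the restriction is the inclusion of a replete full sub-$2$-category.

For $c_K$, which includes $J_1$, let $x\colon D\to\Delta Y$ be a strict cocone. Let $\theta\colon D'\to D$ in $\Ps(K,\C)$ and $v\colon Y'\to Y$ in $\C$ be isomorphisms. The pseudo-cocone $v^{-1}x\theta$ is isomorphic to a strict cocone $x'$. This isomorphism supplies the missing $2$-cells of a morphism $x'\to x$ in $\Ps(K^{\triangleright},\C)$ lying over $(\theta,v)$, and that morphism is invertible by (B1).

The second claim holds because the limits and colimits in question are pointwise on both sides.
\end{proof}

\section{Necessity of the hypotheses}\label{sect:converse}

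\subsection{The target}
Proposition~\ref{prop:necessary} assumed that colimits in $\Ps(\atwo,\C)$ are pointwise. In the presence of flexible limits, accessibility alone is enough.

\begin{Theorem}\label{thm:target}
For an accessible $2$-category $\C$ with flexible limits, the following are equivalent.
\begin{enumerate}
\item $\C$ has Property $\Bk$ for some $\kappa$.
\item $\Hom(\A,\C)$ is accessible for every $\A$.
\item $\Ps(\A,\C)$ is accessible for every cellular $\A$.
\item $\Ps(\atwo,\C)$ is accessible.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:hom} shows that (1) implies (2). Pseudofunctors on cellular shapes are strictifiable, so (2) implies (3), which implies (4).

Assume (4) and put $\D=\Ps(\atwo,\C)_0$. The domain functor $\D\to\C_0$ has the right adjoint $A\mapsto(A\to1)$, so it preserves colimits.

For the codomain functor we use the fact that an accessible $2$-category with flexible limits has all bicolimits (\cite{BLV}; see also \cite[Proposition 5.1.2]{GT}). So there is an object $0$ with each $\C(0,A)$ equivalent to the terminal category. Let $\C$ be $\lambda$-accessible, and choose a map $z_G\colon0\to G$ for each $\lambda$-presentable $G$. There is a bijection
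\[
\D(z_G,f)\cong\C_0(0,A)\times\C_0(G,B),
\]
natural in $f\colon A\to B$. Choose $\kappa\geq\lambda$ such that $\D$ has $\kappa$-filtered colimits and all the $z_G$ are $\kappa$-presentable.

For a $\kappa$-filtered colimit in $\D$, the comparison map of the left-hand side is bijective. It is the product of the comparison maps of the two factors on the right. The first factor is never empty, so the comparison map of the second is bijective. The functors $\C_0(G,-)$ preserve $\kappa$-filtered colimits and jointly reflect isomorphisms. Hence the codomain functor preserves $\kappa$-filtered colimits, and (1) follows from Proposition~\ref{prop:necessary}.
\end{proof}

\subsection{The shape}
In the next three lemmas, $\bA$ is a small category such that every pseudofunctor $\bA\to\Cat$ is strictifiable.

\begin{Lemma}\label{lem:split}
Every split monomorphism of $\bA$ is an identity.
\end{Lemma}

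\begin{proof}
Let $gf=1_a$. Modify the discrete functor $\bA(a,-)$ by adding to $\bA(a,a)$ a second object uniquely isomorphic to $1_a$. Transport of structure gives a pseudofunctor, and we let $F$ be a strictification with the same values. As $Fg.Ff=1$, the functor $Ff$ is injective on objects. It sends both copies of $1_a$ into the isomorphism class of $f$, and that class has only one object unless $f=1_a$.
\end{proof}

\begin{Lemma}\label{lem:paths}
Let $E\rightrightarrows V$ be a graph in $[\bA,\Set]$, with $V$ a coproduct of representables. Let $Gb$ be the free groupoid on $Eb\rightrightarrows Vb$. For vertices $x,y$ in the same component of $Gb$, one can choose morphisms $\sigma(x,y)\colon x\to y$ such that $\sigma(x,x)=1$ and $h\sigma(x,y)=\sigma(hx,hy)$ for all $h$ in $\bA$.
\end{Lemma}

\begin{proof}
Transport $G$ to skeleta of the $Gb$ and strictify. This gives a functor $S$ with skeletal values and a pseudonatural equivalence $\theta\colon G\to S$.

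Each $x\in Vb$ is uniquely of the form $hx_0$, with $x_0$ a generator of $V$. Put $\mu_x=(\theta_h)_{x_0}$, an isomorphism with codomain $\theta_bx$. The composition axiom for $\theta$ gives $\mu_{kx}=(\theta_k)_x\circ Sk(\mu_x)$. So after conjugating $\theta$ by the $\mu_x$, we may assume that it is $2$-natural.

If $x$ and $y$ are connected, then $\theta_bx=\theta_by$, as $Sb$ is skeletal. Let $\sigma(x,y)$ be the unique morphism that $\theta_b$ sends to the identity. Uniqueness gives both equations.
\end{proof}

We shall use only the signed count of the edges in $\sigma(x,y)$. It is an element of the free abelian group $\mathbb Z[Eb]$, with boundary $y-x$. The finite support argument in the next proof is adapted from \cite{La}.

\begin{Lemma}\label{lem:initial}
Suppose also that every idempotent of $\bA$ is an identity. If a subfunctor $U\subseteq\bA(a,-)$ has a connected category of elements, then that category has an initial object.
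\end{Lemma}

\begin{proof}
Let $V$ consist of two copies of $\bA(a,-)$. Let $Eb$ consist of the pairs $(v,h)$ with $v\in Uc$ and $h\colon c\to b$. We regard $(v,h)$ as an edge from the first copy of $hv$ to the second copy.

For $u\in Ub$, the chosen path between the two copies of $u$ has a signed count of the form $\sum_v\tau_v(u)$. Here $\tau_v(u)$ is an integer combination of morphisms $h$ with $hv=u$, and $k\tau_v(u)=\tau_v(ku)$. The sum $n_v$ of the coefficients of $\tau_v(u)$ is therefore independent of $u$, by connectedness. Since $\sum_vn_v=1$, we can fix $v$ with $n_v\neq0$. Then every $u$ is of the form $hv$.

Let $T$ be the support of $\tau_v(v)$. It is a finite non-empty subset of the monoid $\{k:kv=v\}$. For $k$ in this monoid we have $k\tau_v(v)=\tau_v(v)$. Hence $T\subseteq kT$, and so $T=kT$ by finiteness. In particular $T$ is a finite semigroup, so it contains an idempotent, which must be $1$. Thus $1\in kT$ for each such $k$, and $k=1$ by Lemma~\ref{lem:split}.

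It follows that $\tau_v(v)=n_v\cdot1$. Whenever $hv=u$ we now have $\tau_v(u)=n_v\cdot h$, so $h$ is determined by $u$. Hence $v$ is initial.
\end{proof}

\begin{Theorem}\label{thm:shape}
For a small category $\bA$ in which idempotents split, the following are equivalent.
\begin{enumerate}
\item $\bA$ is transfinitely free.
\item $\Ps(\A,\C)\in\Lpm$ for every $\C\in\Lpm$ and every $2$-category $\A$ with $\A_0=\bA$.
\item $\Ps(\bA,\Cat)$ is accessible.
\item Every pseudofunctor $\bA\to\Cat$ is strictifiable; equivalently, every opfibration over $\bA$ admits a splitting.
\end{enumerate}
\end{Theorem}

\begin{proof}
Theorem~\ref{thm:main} shows that (1) implies (2), of which (3) is a special case. Corollary~\ref{cor:criterion} shows that (3) implies (4). Assume (4). Since idempotents split, Lemma~\ref{lem:split} shows that they are all identities, so Lemma~\ref{lem:initial} applies.

\emph{Morphisms are epic and factorisations are well-ordered.} Take a non-empty family of factorisations $(u_i,v_i)$ of $f$, and let $U$ be the subfunctor generated by the $u_i$. It is connected, since each $u_i$ maps to $f$, so it has an initial element $u$. For some $i$ we have $u=ku_i$, and also $u_i=hu$. Initiality gives $kh=1$, whence $h=k=1$ and $u=u_i$.

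For the family consisting of $(f,1)$ alone, this says that $f$ is initial in the subfunctor it generates. In other words, $f$ is epic. For a general family we obtain $u_j=w_ju_i$ for every $j$, and then $v_i=v_jw_j$ because $u_i$ is epic. So $(u_i,v_i)$ is a least element of the family. Finally $\leq$ is antisymmetric: if $u'=wu$ and $u=w'u'$, then $w'w=1$, so $w=1$. Lengths are therefore defined, as in Lemma~\ref{lem:length}.

\emph{Morphisms are monic.} Suppose that $gu=gu'$ with $u\neq u'$. The factorisations $(u,g)$ and $(u',g)$ are comparable, so $gw=g$ for some $w\neq1$. Among all pairs $(g,w)$ with $gw=g$ and $w\neq1$, choose one with $\ell(g)$ least. Let $b$ be the domain of $g$.

Apply Lemma~\ref{lem:paths} with $V=E=\bA(b,-)$, where the edge $x$ runs from $x$ to $xw$. The signed count $s$ of $\sigma(1,w)$ satisfies $sw-s=w-1$. It also satisfies $gs=0$, because $g\sigma(1,w)=\sigma(g,g)$. So the element $e=1-s$ of $\mathbb Z[\bA(b,b)]$ satisfies
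\[
ew=e\qquad\text{and}\qquad ge=g .
\]
By the second equation, some $x$ in the support of $e$ has $gx=g$. By the first, right multiplication by $w$ permutes this finite support, so $xw^n=x$ for some $n\geq1$. We have $w^n\neq1$ by Lemma~\ref{lem:split}, so minimality gives $\ell(x)\geq\ell(g)$. Then
\[
\ell(g)=\ell(x)+\ell(g)\geq\ell(g)+\ell(g),
\]
which forces $\ell(g)=0$. Thus $g=1$ and $w=1$, a contradiction.
\end{proof}

\section{Examples and counterexamples}\label{sect:examples}

\begin{Example}[Posets and groupoids]
For a poset $P$, the $2$-category $\Ps(P,\Cat)$ is accessible if and only if every closed interval of $P$ is well-ordered. This covers all ordinals, and all trees in the set-theoretic sense. No ordinal beyond $\omega$ is free on a graph. It excludes $(\omega+1)^{\op}$, the rationals and the commutative square. For a groupoid $G$, the $2$-category $\Ps(G,\Cat)$ is accessible only when $G$ is discrete.
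\end{Example}

\begin{Example}[A monoid]
In the free group on $x$ and $y$, consider the submonoid generated by $x$ and the elements $yx^{-n}$ for $n\geq0$. It is familiar from the theory of one-sided free ideal rings. Its elements are the words $x^kyx^{m_1}\cdots yx^{m_r}$ with $k\geq0$ and $m_i\in\mathbb Z$. The right divisors of such a word are well-ordered, and its length is $\omega r+k$. So this monoid is transfinitely free but not free. Theorem~\ref{thm:main} applies to every strict monoidal category that has it as monoid of objects.
\end{Example}

\begin{Example}[The inclusion $\Lpm\subseteq\Lpb$ is strict]
Make abelian groups into a $2$-category, with exactly one $2$-cell between any two parallel homomorphisms. It is finitely accessible, and it has products and split idempotents. The inserter or equifier of any data between $A$ and $B$ is $A$ itself. So it lies in $\Lp$. Every pseudo-cocone is isomorphic to the zero cocone, so it lies in $\Lpb$.

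Its retract equivalences are the split epimorphisms. A surjection from a free abelian group onto $\mathbb Q$ does not split, but it is the filtered colimit of its pullbacks to the finitely generated subgroups of $\mathbb Q$, which do. So Property $\mathcal M$ fails.
\end{Example}

\begin{Example}[Some hypothesis on the target is needed]
It is shown in \cite[Example 4.9]{B} that $\Cat^{\atwo}$ lacks Property $\mathcal M$. A similar argument shows that it lacks Property $\Bk$ for every $\kappa$. For $\beta<\kappa$, consider the objects
\[
X_\beta=\bigl(\{(\gamma,\alpha):\gamma<\alpha\leq\beta\}\to\{\alpha:\alpha\leq\beta\}\bigr),\qquad Y_\beta=(\beta\to1)
\]
of $\Set^{\atwo}$. The map $X_\beta\to Y_\beta$ given by $(\gamma,\alpha)\mapsto\gamma$ has a section, with $\alpha=\beta$. The union of these maps over $\beta<\kappa$ has none, as no $\alpha<\kappa$ exceeds every $\gamma<\kappa$.

The kernel pair of a map $X\to Y$ in $\Set^{\atwo}$ is an object of $\Cat^{\atwo}$. Its projection to the discrete object $Y$ is an equivalence exactly when $X\to Y$ splits. So we have a $\kappa$-filtered diagram of equivalences whose colimit is not an equivalence. By Theorem~\ref{thm:target}, $\Ps(\atwo,\Cat^{\atwo})$ is not accessible, although $\Cat^{\atwo}$ is locally finitely presentable.
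\end{Example}

\begin{Example}[The index is sharp]\label{ex:rank}
Let $\lambda$ be an infinite regular cardinal, and let $\bA$ be a free monoid with exactly $\lambda$ elements. We claim that $\Ps(\bA,\Cat)$ is not $\lambda$-accessible.

For $\beta\leq\lambda$, let $Y_\beta$ be the indiscrete category on the set $\beta$, with trivial action. A morphism $G\to Y_\beta$ is an arbitrary function on objects, and $Y_\lambda=\colim_{\beta<\lambda}Y_\beta$. So a $\lambda$-presentable $G$ has fewer than $\lambda$ objects. On the other hand, a morphism from $G$ to the discrete regular representation is equivariant on objects. If $G$ is non-empty, its image has $\lambda$ elements. Hence the regular representation is not a colimit of $\lambda$-presentable objects.

So the bound $|\A|<\lambda$ in Theorem~\ref{thm:main} cannot be relaxed. In particular $\Ps(\mathbb N,\Cat)$, for the monoid $\mathbb N$, is $\aleph_1$-accessible but not finitely accessible.
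\end{Example}

\section{Skeleta and shapes with idempotents}\label{sect:skeleta}

We finish by examining what happens to Theorem~\ref{thm:shape} when idempotents do not split. Both the description of the shapes and the sufficiency of $\Cat$ as a test break down.

\subsection{Skeleta}
Call an object $M$ of $\C$ \emph{skeletal} if every equivalence $M\to M$ is invertible. In $\Cat$ this is the usual notion. The following proof is modelled on Enochs' construction of covers of modules \cite{E}.

\begin{Theorem}\label{thm:skeleta}
In an accessible $2$-category with Property $\Bo$, every object is equivalent to a skeletal one.
\end{Theorem}

\begin{proof}
Let $\C$ be $\lambda$-accessible. Put $UB=\coprod_G\C_0(G,B)$, where $G$ runs through representatives of the $\lambda$-presentable objects. The functor $U$ preserves $\lambda$-filtered colimits and reflects isomorphisms. A chain of equivalences is pointwise equivalent to a constant chain, so by Property $\Bo$ its colimit injections are equivalences. Such chains can therefore be continued through limit ordinals.

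Each $B$ admits an equivalence $u\colon B\to B'$ such that, for every equivalence $v$ out of $B'$, the function $Uv$ is injective on the image of $Uu$. Otherwise we could build arbitrarily long chains of equivalences out of $B$, inducing strictly increasing equivalence relations on the set $UB$.

Starting from the given object, form a continuous $\lambda$-chain of equivalences of this kind, and let $M$ be its colimit. Any two elements of $UM$ come from a common stage. If an equivalence out of $M$ identifies them, then they already agree at the next stage. So $U$ sends every equivalence out of $M$ to an injection.

Suppose that $f\colon M\to M$ is an equivalence that is not invertible. Then $Uf$ is not surjective. For any ordinal $\theta$, build a chain of equivalences $(M_i)_{i\leq\theta}$ with every $M_i=M$. Use $f$ at successor steps. At limit steps, use the colimit followed by an equivalence back to $M$. All connecting maps become injections under $U$, so the images of the $UM_i$ in $UM_\theta=UM$ increase strictly. This is impossible for large $\theta$.
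\end{proof}

If $Fa$ is skeletal, then every morphism of $\bE_F$ over $1_a$ is invertible. Indeed, these morphisms form the monoid of pairs $(g,\gamma\colon1\cong g)$ under horizontal composition. Each such $g$ is invertible, and $(g^{-1},g^{-1}\gamma^{-1})$ is a left inverse of $(g,\gamma)$. A monoid in which every element has a left inverse is a group.

\subsection{Adjoining new identities}
For a small category $\bB$, let $\bB^+$ be obtained by adjoining a new identity at each object. The old identities become idempotents that do not split.

\begin{Prop}\label{prop:plus}
Let $\C\in\Lpb$. Then $\Ps(\bB^+,\C)$ is accessible if and only if every pseudofunctor $\bB\to\C$ with skeletal values is strictifiable.
\end{Prop}

\begin{proof}
We use Corollary~\ref{cor:criterion}. Let $F\colon\bB\to\C$ have skeletal values. A strictification of its composite with $\bB^+\to\bB$ is a functor $\bB^+\to\bE_F$ over $\bB$. This sends each old identity to an invertible idempotent, that is, to an identity. So it descends to a section of $\bE_F\to\bB$.

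For the converse, let $\bD$ be obtained from $\bB$ by freely adjoining objects $a^+$ and morphisms $i_a\colon a\to a^+$ and $p_a\colon a^+\to a$ with $p_ai_a=1$. The full subcategory on the $a^+$ is $\bB^+$, and every object of $\bD$ is a retract of one of these.

Given a pseudofunctor $F\colon\bB^+\to\C$, extend the $2$-functor $RF$ to $\bD$ by splitting idempotents. Transport this extension along the equivalences $RFa\to Fa$ at the objects $a^+$, and along equivalences to skeletal objects at the objects $a$. We obtain a pseudofunctor $\bar F\colon\bD\to\C$ with skeletal values on $\bB$. Its restriction to $\bB^+$ is equivalent to $F$ by a transformation with components isomorphic to identities, and so is isomorphic to $F$.

By hypothesis $\bE_{\bar F}\to\bD$ has a section over $\bB$. Choose any lifts $\tilde\imath_a$ of $i_a$ and $\tilde p_a$ of $p_a$. Then $\tilde p_a\tilde\imath_a$ lies over $1_a$, so it is invertible. Replacing $\tilde p_a$ by $(\tilde p_a\tilde\imath_a)^{-1}\tilde p_a$ gives a section over $\bD$. Hence $\bar F$ is strictifiable, and so is $F$.
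\end{proof}

\begin{Example}
Let $\bB$ be a free group, and let $F\colon\bB\to\C$ have skeletal value. Every morphism of $\bE_F$ has a left inverse, so $\bE_F$ is a group, and its projection to $\bB$ splits. Hence $\Ps(\bB^+,\C)\in\Lpm$ for every $\C\in\Lpm$, although $\bB^+$ is not cancellative. For the trivial group, $\bB^+$ is the free idempotent. So the splitting of idempotents cannot be omitted from Theorem~\ref{thm:shape}.
\end{Example}

\subsection{A shape that works for categories but not for $2$-vector spaces}
Fix a field $k$. Let $\C_k$ be the $2$-category of complexes $A_1\to A_0$ of vector spaces, chain maps and chain homotopies. This is the $2$-category of internal categories in $\Vect_k$, and it is locally finitely presentable.

Its retract equivalences are the surjective quasi-isomorphisms. These are the maps $A\to B$ for which $A_0\to B_0$ is surjective and $A_1\to A_0\times_{B_0}B_1$ is bijective. Equivalently, they have the right lifting property with respect to
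\[
0\to(0\to k),\qquad(0\to k)\to(k\xrightarrow{1}k),\qquad(k\to0)\to0 .
\]
So $\C_k\in\Lpm$ by (B4).

\begin{Theorem}\label{thm:counter}
There is a finitely presented category $\bA$ such that $\Ps(\bA,\Cat)\in\Lpm$, while $\Ps(\bA,\C_k)$ is not accessible.
\end{Theorem}

\begin{proof}
Let $P$ be the poset of subsets of $\top=\{0,1,2,3\}$, and write $m$ for any of its morphisms. Form $\bB$ from $P$ by adjoining, for each ordered pair $(S,T)$ of subsets, morphisms $r\colon S\cup T\to S$ and $r'\colon T\to S\cap T$, subject to
\[
rm=1_S,\qquad r'm=1_{S\cap T},\qquad rm=mr'\colon T\to S .
\]
We take $\bA=\bB^+$ and apply Proposition~\ref{prop:plus}.

\emph{Every functor $X\colon\bB\to\Set$ restricts to a coproduct of representables on $P$.} Each $m$ is a split monomorphism, so we may regard the sets $XS$ as subsets of $X\top$. If $x\in XS$ and $y\in XT$ have the same image in $X(S\cup T)$, then $x=rmy=mr'y$. Hence $XS\cap XT=X(S\cap T)$. Each element of $X\top$ therefore lies in a least $XS$, which proves the claim.

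\emph{The target $\Cat$.} Let $F\colon\bB\to\Cat$ have skeletal values. Its sets of objects form a strict functor $X\colon\bB\to\Set$. A morphism of $\bE_F$ over $f\colon a\to b$ amounts to a choice, for each $x\in Xa$, of a cocartesian lift $f_x\colon x\to fx$ in the opfibration associated with $F$. We must choose lifts of the generators of $\bB$ that satisfy its relations.

Each $x\in XS$ is $mx_0$ for a unique generator $x_0$ of $X|_P$. Choose a cocartesian lift $c_x\colon x_0\to x$ of this $m$. For any $m$ with domain $S$, let $m_x$ be the unique lift with $m_xc_x=c_{mx}$. These lifts are cocartesian, and they are functorial on $P$.

Now fix $(S,T)$. If $y=mz$ with $z\in X(S\cap T)$, define $r'_y$ by $r'_ym_z=1_z$. Choose the other $r'_y$ arbitrarily. For $u\in X(S\cup T)$, define $r_u$ by
\[
r_um_x=1_x\ \text{ if }u=mx,\ x\in XS;\qquad r_um_y=m_{r'y}\,r'_y\ \text{ if }u=my,\ y\in XT .
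\]
Choose the other $r_u$ arbitrarily. If both cases apply, then $u$ comes from some $z\in X(S\cap T)$. Both definitions then give the chosen lift $z\to x$ on composing with the cocartesian lift $z\to u$, so they agree. All the relations hold, and $F$ is strictifiable. Hence $\Ps(\bA,\Cat)\in\Lpm$.

\emph{A module of projective dimension at least two.} Put
\[
MS=\Bigl\{v\in k^S:\sum_iv_i=0\Bigr\}\subseteq k^{\top}.
\]
Then $MS\cap MT=M(S\cap T)$. Choose a linear retraction $r'\colon MT\to M(S\cap T)$. The identity of $MS$ and $r'$ agree on the intersection, so they define a map $MS+MT\to MS$. Extend this to a map $r$ on $M(S\cup T)$. In this way $M$ becomes a functor $\bB\to\Vect_k$.

Let $C_nS$ be the vector space with basis the $(n+1)$-element subsets of $S$. Each $C_n$ is a projective $P$-module. The simplicial boundary maps give a resolution
\[
0\to C_3\to C_2\to C_1\to M|_P\to0 .
\]
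Let $L$ be the $P$-module with value $k$ at $\top$ and $0$ elsewhere. There are no non-zero maps $C_1\to L$ or $C_2\to L$, so $\Ext^2_P(M|_P,L)=k$.

By the first step, projective $\bB$-modules restrict to projective $P$-modules. Hence $M$ has no projective resolution of length one over $\bB$. So $\Ext^2_{\bB}(M,N)\neq0$ for some $N\colon\bB\to\Vect_k$.

\emph{The target $\C_k$.} The bar resolution \cite{Mi} represents a non-zero class by a normalised $2$-cocycle $\varphi$. It assigns a linear map $\varphi(g,f)\colon Ma\to Nc$ to each pair $f\colon a\to b$, $g\colon b\to c$.

Let $Fa$ be the complex $Na\to Ma$ with zero differential, which is skeletal, and let $Ff=(Nf,Mf)$. Between such complexes, $2$-cells exist only from a chain map to itself, and they are arbitrary linear maps from degree $0$ to degree $1$. So $\varphi$ provides composition constraints for $F$, and the cocycle equation is the associativity axiom. A strictification of $F$ would consist of maps $\gamma(f)\colon Ma\to Nb$ with
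\[
\varphi(g,f)=Ng\circ\gamma(f)-\gamma(gf)+\gamma(g)\circ Mf .
\]
As $\varphi$ is not a coboundary, there is none. Hence $\Ps(\bA,\C_k)$ is not accessible.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} J.~Ad\'amek and J.~Rosick\'y, \emph{Locally presentable and accessible categories}, London Math. Soc. Lecture Note Series 189, Cambridge University Press, 1994.

\bibitem{BKPS} G.~J.~Bird, G.~M.~Kelly, A.~J.~Power and R.~Street, Flexible limits for $2$-categories, \emph{J. Pure Appl. Algebra} 61 (1989), 1--27.

\bibitem{B} J.~Bourke, Accessible aspects of $2$-category theory, \emph{J. Pure Appl. Algebra} 225 (2021); arXiv:2003.06375.

\bibitem{BL1} J.~Bourke and S.~Lack, Accessible $\infty$-cosmoi, arXiv:2111.00147.

\bibitem{BL2} J.~Bourke and S.~Lack, On $2$-categorical $\infty$-cosmoi, arXiv:2305.16002.

\bibitem{BLV} J.~Bourke, S.~Lack and L.~Vok\v{r}\'{\i}nek, Adjoint functor theorems for homotopically enriched categories, \emph{Adv. Math.} 412 (2023).

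\bibitem{CP} F.~Ced\'o and A.~Pitarch, Construction of left fir monoid rings, \emph{J. Algebra} 165 (1994).

\bibitem{E} E.~E.~Enochs, Injective and flat covers, envelopes and resolvents, \emph{Israel J. Math.} 39 (1981), 189--209.

\bibitem{GT} N.~Gambino and G.~Tendas, Isoregular theories, accessible $2$-categories, and free constructions, arXiv:2606.26717.

\bibitem{Ko} I.~B.~Kozhukhov, Free left ideal semigroup rings, \emph{Algebra i Logika} 21 (1982).

\bibitem{L} S.~Lack, A Quillen model structure for $2$-categories, \emph{K-Theory} 26 (2002), 171--205.

\bibitem{La} O.~A.~Laudal, Note on the projective limit on small categories, \emph{Proc. Amer. Math. Soc.} 33 (1972), 307--309.

\bibitem{MP} M.~Makkai and R.~Par\'e, \emph{Accessible categories: the foundations of categorical model theory}, Contemporary Mathematics 104, American Mathematical Society, 1989.

\bibitem{Mi} B.~Mitchell, Rings with several objects, \emph{Adv. Math.} 8 (1972), 1--161.

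\bibitem{P} L.~Positselski, Notes on limits of accessible categories, arXiv:2310.16773.

\bibitem{Wo} R.~W.~Wong, Free ideal monoid rings, \emph{J. Algebra} 53 (1978), 21--35.

\end{thebibliography}
\end{document}
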